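\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\rset}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Langevin dynamics from gapless Ehrenfest dynamics]{Langevin molecular dynamics from gapless Ehrenfest dynamics, with optimal error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Langevin equation; Ehrenfest dynamics; electronic friction; Gibbs distribution; heat bath; uniform in time error estimate.}
\subjclass[2020]{82C31, 60H10, 82C10.}

\begin{abstract}
Ehrenfest dynamics for heavy nuclei and independent light particles, with random Gibbs initial data and no spectral gap, is compared to Langevin dynamics for large mass ratio $M$. For bosons the error in observables is $\OO(M^{-1})$ on bounded time intervals, at every fixed temperature and with the force that is quadratic in the wave function retained. For electrons in a metal the same rate holds pathwise, with non zero friction. For bosons without the quadratic force, the error in the canonical ensemble is $\OO(M^{-1/2})$ uniformly over all times. This needs neither a convex potential nor a stability assumption on the Kolmogorov equation. Both rates for bosons are optimal. The corresponding estimates of Szepessy are $o(M^{-1/2})$ and $o(1)$.
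\end{abstract}

\maketitle

\section{Introduction to Molecular Dynamics with Friction}

\emph{Ehrenfest dynamics} couples classical nuclei, with positions $X\in\rset^d$ and mass $M\gg1$, to a normalized wave function $\bar\psi$ for the light particles. With $\eps:=M^{-1/2}$ it reads
\begin{equation}\label{ehrenfest}
\dot X^\tau=p^\tau,\qquad \dot p^\tau=-\langle\bar\psi^\tau,\partial_XH(X^\tau)\bar\psi^\tau\rangle,\qquad i\eps\dot{\bar\psi}^\tau=H(X^\tau)\bar\psi^\tau .
\end{equation}
Greek superscripts denote the slow time of the nuclei and Latin arguments the fast time $t=\tau/\eps$, so that $X(t)=X^{\eps t}$. We write $Z=(X,p)$ and $H(X)\Psi_0(X)=\lambda_0(X)\Psi_0(X)$ for the ground state. The question is how well the nuclei are described by \emph{Langevin dynamics}
\begin{equation}\label{langevin}
\begin{split}
dX_L&=p_L\,d\tau,\\
dp_L&=-\big(\partial_XU(X_L)+\eps K(X_L)p_L\big)d\tau+\big(\eps T(K+K^\top)(X_L)\big)^{1/2}dW,
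\end{split}
\end{equation}
with $Z_L^0=Z^0$, when $\bar\psi^0$ is random with temperature $T$.

The starting point is Ref.~\cite{sz}, where Szepessy carried the heat bath ideas of Refs.~\cite{fkm,zwanzig} over to \eqref{ehrenfest}. He obtained the accuracy $o(M^{-1/2})$ for observables on bounded time intervals, and $o(1)$ for long time averages. The temperature there is low, $T\sum_j\tilde\lambda_j^{-1}=o(1)$, where $\tilde\lambda_j$ are the excitation energies. The energy surfaces are nearly parallel, so that the force quadratic in the excited part of $\bar\psi$ can be neglected. The eigenvalues are separated by more than $M^{-1/5}$. The existence of a friction limit along the solution, and derivative bounds for the Kolmogorov equation, are assumed.

Two obstacles to an improvement are established in Section~\ref{sec_gap}. With a gap of that size, the spectral formula for the friction in Ref.~\cite{sz} gives $K=0$. If the gap condition is just deleted, the formula gives the wrong friction for some $H$. A theorem with non zero friction must therefore treat gapless Hamiltonians and use some of their structure.

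The structure used here is that the light particles are independent and that the nuclei act on finitely many of their orbitals. The hypotheses concern the Hamiltonian, and not the solution. Theorem~\ref{thm} proves the accuracy $\OO(M^{-1})$ for bosons at any fixed temperature, so that friction and diffusion are both resolved. It needs no gap and no parallel surfaces. Theorem~\ref{thm_el} proves the same accuracy for electrons, with the initial data of Ref.~\cite{sz}. Theorem~\ref{thm_long} proves the accuracy $\OO(M^{-1/2})$ uniformly in time, when there is no quadratic force. The rates in Theorems~\ref{thm} and~\ref{thm_long} are attained.

The closest later result known to us is by Hoel and Szepessy \cite{hs}. For a harmonic lattice bath with constant Hessian and linear coupling, they prove the rate $\OO(M^{-1}\log M)$ on bounded time intervals. Theorem~\ref{thm} allows a variable Hessian and nonlinear coupling, and it removes the logarithm under somewhat faster decay of the memory kernel. For a harmonic bath at fixed mass ratio, ergodicity is proved in Ref.~\cite{jp}. White noise limits for baths with a finite dimensional Markov representation are studied in Refs.~\cite{op,psv}. The uniform in time estimates of Ref.~\cite{xz} require a non degenerate ergodic limit, while \eqref{langevin} becomes Hamiltonian as $\eps\to0$. The electronic friction matrix in Theorem~\ref{thm_el} is well known from formal expansions \cite{hgt,bode,ds}, and adiabatic theory for a Fermi gas with prescribed driving is developed in Ref.~\cite{aegss}. Our contribution there is the error estimate for the coupled dynamics.

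Three points in the analysis may be singled out:
\begin{itemize}
\item The quadratic force is kept. It changes the potential into a free energy, and it adds a term proportional to $T$ to the friction.
\item After a change of variables and a small shift in time, the nuclei in a harmonic bath solve a Langevin equation up to errors of order $M^{-1}$.
\item On long time intervals these errors are absorbed by the noise, so no stability of individual trajectories is needed.
\end{itemize}
Several tools are borrowed. Residuals of a Kolmogorov equation along the Hamiltonian dynamics are used in Refs.~\cite{sz,hs}. The expansion in Section~\ref{sec_proof} is in the tradition of Khasminskii \cite{kh}, and the feedback in Lemma~\ref{shadow} is an asymptotic coupling \cite{hms}. Lemma~\ref{mixing} combines H\'erau's functional \cite{herau,villani} with a weighted Nash inequality \cite{bbgm}; related small noise estimates are in Ref.~\cite{bl}.

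Section~\ref{sec_boson} presents the boson model and its friction matrix. Section~\ref{sec_main} gives the data for electrons and states the theorems, which are proved in Section~\ref{sec_err}. Constants $C,c>0$ never depend on $M$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable.

\section{Independent Bosons and Zwanzig's Model with a Variable Matrix}\label{sec_boson}

\subsection{The Hamiltonian and the initial data}
Let $\tilde H(X)$ be a positive definite Hermitian $J\times J$ matrix and $\Psi(X)\in\mathbb C^J$. With $c_j=(x_j+\partial_{x_j})/\sqrt2$, define on $L^2(\rset^J)$
\[
H(X)=\lambda_0(X)+\sum_{i,j}\big(c_i-\Psi_i(X)\big)^*\tilde H_{ij}(X)\big(c_j-\Psi_j(X)\big).
\]
A normalized coherent state, $c_j\bar\psi=\phi_j\bar\psi$, remains coherent under \eqref{ehrenfest}, with $i\eps\dot\phi=\tilde H(\phi-\Psi)$. Its energy is $\mathcal E(X,\phi)=\lambda_0+\langle\phi-\Psi,\tilde H(\phi-\Psi)\rangle$. In the variable $\tilde\psi=\phi-\Psi(X)$, the dynamics \eqref{ehrenfest} is therefore exactly
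\begin{equation}\label{system}
\begin{split}
\ddot X&=-\lambda_0'(X)+2\Re\langle\tilde H\tilde\psi,\Psi'(X)\rangle-\langle\tilde\psi,\tilde H'(X)\tilde\psi\rangle,\\
i\dot{\tilde\psi}&=M^{1/2}\tilde H(X)\tilde\psi-i\Psi'(X)\cdot\dot X .
\end{split}
\end{equation}
This is the system in Lemma~2.1 of Ref.~\cite{sz}, with $\Psi$ in place of $\Psi_0$. It is Zwanzig's model when $\tilde H$ is constant. We sample $\tilde\psi^0$ from the Gibbs density proportional to $e^{-\langle\tilde\psi,h\tilde\psi\rangle/T}$, where $h:=\tilde H(X^0)$. Since $\bar\psi$ has norm one for every $\phi$, normalization does not restrict $T$.

Translate $\phi$ so that $\Psi(X^0)=0$. We assume that the nuclei are coupled only to $n$ real variables $Y_k=2\Re\langle G_k,\phi\rangle$, with $G_k\in\mathbb C^J$:
\[
\mathcal E=\langle\phi,h\phi\rangle+\mathcal W(X,Y),\qquad \mathcal W=\lambda(X)-a(X)\cdot Y+\tfrac12Y\cdot V(X)Y .
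\]
Here $V$ is symmetric, $a(X^0)=0$ and $V(X^0)=0$. We write $a_k=\partial_{X_k}a$ and $V_k=\partial_{X_k}V$.

\subsection{A generalized Langevin equation}
Let $\kappa(t)_{km}=2\Re\langle G_k,h^{-1}e^{-ith}G_m\rangle$ and $R=1_{t>0}\dot\kappa$. Duhamel's formula turns \eqref{system} into
\begin{equation}\label{volterra}
\dot p=-\partial_X\mathcal W(X,Y),\qquad Y(t)=\xi(t)+\int_0^tR(t-s)\big(V(X(s))Y(s)-a(X(s))\big)ds,
\end{equation}
where $\xi$ is centered Gaussian and $\E[\xi(t)\xi(s)^\top]=T\kappa(t-s)$. Minimizing $\mathcal E$ gives
\[
\lambda_0=\lambda-\tfrac12a\cdot(I+\kappa(0)V)^{-1}\kappa(0)a .
\]
If $V\equiv0$, an integration by parts yields, with $D:=(\partial_Xa)^\top$,
\begin{equation}\label{gle}
\dot p^\tau=-\lambda_0'(X^\tau)+D(X^\tau)\Big(\xi(\tau/\eps)-\int_0^\tau\kappa\big(\tfrac{\tau-\sigma}\eps\big)\tfrac{d}{d\sigma}a(X^\sigma)\,d\sigma\Big).
\end{equation}
This form is the same for all $X^0$.

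Now write $\kappa_J$ for the kernel with $J$ modes and let $J\to\infty$, with $n,\lambda,a,V$ and $\kappa_J(0)=\kappa(0)$ fixed. We assume:
\begin{itemize}
\item[(A1)] $\dot\kappa_J\to\dot\kappa$ in $L^1_{\rm loc}$, $\kappa(t)\to0$ as $t\to\infty$, and $\int_0^\infty(1+t)^2|\dot\kappa|\,dt<\infty$.
\item[(A2)] $\det(I-\hat R(z)V_*)\ne0$ for $\Re z\ge0$ and all $V_*$ in the closure of the range of $V$, where $\hat R(z)=\int_0^\infty e^{-zt}R(t)\,dt$.
\item[(A3)] $\lambda_0''$, $a'$ and $V$ are bounded together with all their derivatives, and $a$ is bounded unless $V\equiv0$.
\end{itemize}
Condition (A2) says that the coupling creates no bound state or resonance. It holds for instance if $\|R\|_{L^1}\sup|V|<1$.

On a bounded time interval, the covariance operators of $\xi_J$ converge weakly and have constant trace. Hence they converge in trace norm, and $\xi_J\to\xi$ in law in $L^2$. The solution of \eqref{volterra} is global: use \eqref{gle} if $V\equiv0$, and otherwise note that $Y$ has an $L^2$ bound which is independent of the path $X$. By Gronwall's inequality, $Z$ depends continuously on $(\xi,R)\in L^2\times L^1$. Thus the paths for finite $J$ converge in law to the solution of \eqref{volterra} with the limit kernel. From now on $Z$ denotes this limit.

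\subsection{The friction coefficient}
Consider the convolution algebra of matrix valued measures $c\delta+f$ on $[0,\infty)$ with $\int(1+t)^2|f|\,dt<\infty$. By the Wiener--Gelfand theorem \cite[Chapter~4]{gls}, $\delta-f$ is invertible in this algebra if $\det(I-\hat f(z))\ne0$ for $\Re z\ge0$. Hence
\[
R_X:=(\delta-RV(X))^{-1}*R
\]
is smooth in $X$, with bounded derivatives in the algebra. For nuclei held at $X$, the bath is described by the stationary Gaussian process
\[
Y_X:=\xi+R_X*\big(V(X)\xi-a(X)\big).
\]
Denote its covariance by $T\kappa_X(t-s)$, and set
\[
\begin{split}
&F(t,X)=-(\partial_X\mathcal W)(X,Y_X(t)),\qquad B_k(t,X)=V_kY_X(t)-a_k,\qquad b_k=\E B_k,\\
&Q_{km}(t,X)=B_k(t,X)\cdot\int_0^\infty sR_X(s)B_m(t-s,X)\,ds .
\end{split}
\]
The coefficients in \eqref{langevin} are
\begin{equation}\label{coeff}
\begin{split}
U&=\lambda_0+\tfrac T2\log\det(I+\kappa(0)V),\\
K_{km}&=\int_0^\infty\Big(b_k\cdot\kappa_X(t)b_m+\tfrac T2\tr\big(V_k\kappa_X(t)V_m\kappa_X(t)^\top\big)\Big)dt .
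\end{split}
\end{equation}
For finite $J$ the linear force in \eqref{system} is $-b_k\cdot(Y-\E Y_X)$. The first integrand is therefore the continuum form of the kernel $2\Re\langle\partial_k\Psi,\tilde He^{-it\tilde H}\partial_m\Psi\rangle$ of Ref.~\cite{sz}. The terms with the factor $T$ come from the quadratic force.

\begin{lemma}\label{fdt}
We have $\E F=-\partial_XU$, $\E Q=-K$ and
\[
\int_0^\infty\operatorname{Cov}\big(F_k(t,X),F_m(0,X)\big)dt=TK_{km}(X).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the Fourier transform, and evaluate Laplace transforms at $i\omega$. With $\mathcal U=(I-\hat RV)^{-1}$ we have $\mathcal F\kappa_X=\mathcal U(\mathcal F\kappa)\mathcal U^*$ and $i\omega\mathcal F\kappa=\hat R-\hat R^*$. Since $\hat R_X=\mathcal U\hat R$,
\begin{equation}\label{optical}
\hat R_X-\hat R_X^*=\mathcal U(\hat R-\hat R^*)\mathcal U^*=i\omega\mathcal F\kappa_X .
\end{equation}
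Thus $\dot\kappa_X=R_X$ for $t>0$. It follows that $\kappa_X(0)=-\hat R_X(0)=(I+\kappa(0)V)^{-1}\kappa(0)$ and $\E Y_X=\kappa_X(0)a$. Using $\partial_k\kappa_X(0)=-\kappa_X(0)V_k\kappa_X(0)$, we get
\[
\E F_k=-\partial_k\lambda_0-\tfrac T2\tr(V_k\kappa_X(0))=-\partial_kU.
\]
Let $I_{km}(t)$ be the integrand in \eqref{coeff}. Wick's formula gives $\operatorname{Cov}(F_k(t),F_m(0))=TI_{km}(t)$ and
\[
\E Q_{km}=\int_0^\infty s\big(b_k\cdot\dot\kappa_Xb_m+T\tr(V_k\dot\kappa_XV_m\kappa_X^\top)\big)ds=\int_0^\infty s\dot I_{km}\,ds=-K_{km}.\qedhere
\]
\end{proof}

In particular $K+K^\top\ge0$. This matrix has bounded second derivatives, so its square root is Lipschitz and \eqref{langevin} is well posed.

\begin{remark}
For an example, discretize the operator $h=E$ on $L^2((0,\infty),dE)$. Take $G_1=\sqrt Ee^{-E^2}$, $G_2\in C_c^\infty(0,\infty)$ and $G_3=iG_2$. Let $a=(a^{(1)},0,0)$ and $V=v(X)\operatorname{diag}(0,1,1)$, with $\sup|v|$ small but independent of $M$. Then $\kappa$ is a Schwartz function and (A1)--(A2) hold. The first term of $K(X^0)$ equals $\pi\,\partial_Xa^{(1)}\otimes\partial_Xa^{(1)}$.
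\end{remark}

\section{Data for Electrons and the Main Results}\label{sec_main}

\subsection{Electrons in a Metal}
Let $h$ be a real symmetric $\ell\times\ell$ matrix with eigenpairs $(E_i,e_i)$, and let $G$ be a real $\ell\times n$ matrix. Fix a Fermi energy $E_F$ different from all $E_i$, and take one electron for each $E_i<E_F$. The operator $H(X)$ acts on antisymmetric wave functions. It equals $\lambda(X)$ plus the sum over the electrons of $h+GV(X)G^\top$, where $V$ is real symmetric and $V(X^0)=0$. As $\ell\to\infty$ we assume:
\begin{itemize}
\item[(E)] The $E_i$ stay in a bounded interval and $\sum_iG^\top e_ie_i^\top G\,\delta_{E_i}$ converges weakly to $\varrho(E)dE$. The kernel $R(t)=-i1_{t>0}\int e^{-iEt}\varrho(E)dE$ satisfies $\int(1+t)^2|R|\,dt<\infty$ and (A2). The functions $\lambda''$ and $V$ are bounded together with all their derivatives.
\end{itemize}
An example is $\varrho\in C_c^4$ with $V$ small. Condition (E) implies that $w_\ell:=\max_i|G^\top e_i|^2\to0$.

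Define $R_X$ as before, and let $\mathcal G_X(E)=\hat R_X(-iE)$ and $\varrho_X=-\pi^{-1}\Im\mathcal G_X$. The limit ground state force and the friction matrix are
\begin{equation}\label{coeff_el}
\partial_k\lambda_0=\partial_k\lambda+\int_{-\infty}^{E_F}\tr(V_k\varrho_X)\,dE,\qquad K_{km}=\pi\tr\big(V_k\varrho_X(E_F)V_m\varrho_X(E_F)\big).
\end{equation}
Section~\ref{sec_gap} verifies that this $K$ agrees with the spectral formula of Ref.~\cite{sz}.

The initial data are those of Ref.~\cite{sz}. Let $\Psi_0,\dots,\Psi_J$ be Slater determinants of the $e_i$, with excitation energies $\tilde\lambda_j$ and with $\Psi_0$ the ground state. Put
\[
\bar\psi^0=\sum_{j=0}^J\tilde\gamma_j\Psi_j,\qquad\tilde\gamma=\gamma/|\gamma|,\qquad\gamma_0=1,
\]
where $\gamma_1,\dots,\gamma_J$ are independent and symmetrically distributed, with $\E|\gamma_j|^2\le CT/\tilde\lambda_j$. Both $T$ and $J$ may depend on $\ell$.

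\subsection{The Main Results}

\begin{theorem}\label{thm}
Consider the boson model under {\rm(A1)--(A3)}, with any fixed temperature $T>0$ and deterministic $Z^0$. Let $Z_L$ solve \eqref{langevin} with the coefficients \eqref{coeff}. If $g$ is bounded with bounded derivatives up to order six, then for every $\mathcal T<\infty$
\[
\sup_{0\le\tau\le\mathcal T}\big|\E g(Z^\tau)-\E g(Z_L^\tau)\big|\le CM^{-1}.
\]
\end{theorem}

\begin{theorem}\label{thm_el}
Consider the electron model under {\rm(E)}, and assume $TJw_\ell\to0$. As $\ell\to\infty$, the Ehrenfest paths converge in probability, uniformly on $[0,\mathcal T]$, to a deterministic path $Z$. This path satisfies
\[
\sup_{0\le\tau\le\mathcal T}|Z^\tau-Z_L^\tau|\le CM^{-1},
\]
where $Z_L$ solves \eqref{langevin} with the coefficients \eqref{coeff_el}, $U=\lambda_0$, and no noise.
\end{theorem}

The hypothesis on $T$ holds whenever the mean excitation energy, which is $\OO(TJ)$, stays bounded. The absence of noise agrees with Ref.~\cite{sz}. Indeed, if $\varrho(E_F)\ne0$ then the lowest excitation energy tends to zero, so the low temperature condition of that work forces $T\to0$.

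For long times we return to bosons and assume:
\begin{itemize}
\item[(L1)] $V\equiv0$, $X\cdot\lambda_0'(X)\ge c|X|^2-C$ and $K(X)\ge cI$.
\item[(L2)] $\kappa(t)$ is a symmetric matrix, and $\kappa(t)=\int_\rset\alpha(t+s)\alpha(s)^\top ds$ for a real $n\times n$ kernel $\alpha$ which vanishes for $t<0$. Moreover $|\alpha|+|\dot\alpha|\le C(1+t)^{-4}$ for $t>0$, and $A_0:=\int\alpha\,dt$ is invertible.
\end{itemize}
Condition (L2) says that the bath noise is reversible and is a causal filter of white noise. The potential may have many wells, and the friction may depend on $X$. Let $\mu$ be the probability measure with density proportional to $e^{-H_h/T}$, where $H_h=|p|^2/2+\lambda_0(X)$.

\begin{theorem}\label{thm_long}
Assume {\rm(A1)}, {\rm(A3)}, {\rm(L1)} and {\rm(L2)}, and fix $T>0$. Let $g(\cdot\,;z)$ be bounded and Lipschitz, uniformly in $z$, and set
\[
\mathrm{err}(z,\tau)=\big|\E[g(Z^\tau;z)\,|\,Z^0=z]-\E[g(Z_L^\tau;z)\,|\,Z_L^0=z]\big| .
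\]
Then
\[
\sup_{\tau\ge0}\int\mathrm{err}(z,\tau)\,\mu(dz)\le CM^{-1/2}.
\]
Moreover, for every $z$ and every $\nu<\infty$,
\[
\sup_{0\le\tau\le M^\nu}\mathrm{err}(z,\tau)\le C_{z,\nu}M^{-1/2}.
\]
\end{theorem}

This covers time correlations on the scale $\tau\sim M^{1/2}$, where friction and noise have an effect of order one, and on all longer scales.

\begin{remark}
The constants depend on the number of nuclei, and the continuum limit is taken before $M\to\infty$. We do not treat interacting electrons. We also do not prove Theorem~\ref{thm_long} for $V\not\equiv0$, or for an individual $z$ beyond polynomial times.
\end{remark}

\section{Error Estimates}\label{sec_err}

Since the theorems are clear for $M$ in a bounded range, $\eps$ is assumed to be small.

\subsection{The Force on the Nuclei}

\begin{lemma}\label{force}
Let $\vartheta$ be a random time such that $Z^\sigma$ stays in a fixed compact set for $\sigma\le\vartheta$. Then for $\sigma<\vartheta$
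\[
\dot p^\sigma=F(\sigma/\eps,X^\sigma)+\eps Q(\sigma/\eps,X^\sigma)p^\sigma+r^\sigma,
\]
where $\|1_{\sigma<\vartheta}\,\dot p^\sigma\|_q\le C_q$ and $\int_0^{\mathcal T}\|1_{\sigma<\vartheta}\,r^\sigma\|_q\,d\sigma\le C_q\eps^2$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Take a ball containing the positions in question. Let $\rho(t)$ be the maximum over this ball of $|R_X(t)|$ and of its $X$-derivatives up to order six. Sobolev's inequality in $X$ shows that $\int(1+t)^2\rho\,dt<\infty$.

Let $N$ stand for any non negative process with $\sup_t\|N(t)\|_q\le C_q$ for all $q$. This class is closed under products and under convolution with integrable kernels. In particular $\sup_X(|Y_X|+|\partial_XY_X|)\le N$.

Put $X(s)=X^0$ and $Y(s)=\xi(s)$ for $s<0$. Since $a$ and $V$ vanish at $X^0$, the integral in \eqref{volterra} may start at $-\infty$. Fix $t<\vartheta/\eps$ and $x=X(t)$. Subtract the equation for $Y_x$ and invert $\delta-RV(x)$ to obtain
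\begin{equation}\label{diff}
\begin{split}
Y(t)-Y_x(t)&=\int_{-\infty}^tR_x(t-s)\Delta(s)\,ds,\\
\Delta(s)&=\big(V(X(s))-V(x)\big)Y(s)-a(X(s))+a(x).
\end{split}
\end{equation}
As $|X(s)-x|\le C\eps(t-s)$, the integral is bounded by $C\eps\,(t\rho)*(1+|Y|)$. This kernel has $L^1$ norm $\OO(\eps)$, so a Neumann series gives $|Y|\le N$. Hence $|Y(t)-Y_{X(t)}(t)|\le\eps N(t)$ and $|\dot p|\le N$. For $s\le t$ it follows that
\[
\begin{split}
|Y(s)-Y_x(s)|&\le\eps(1+t-s)N(s),\\
|X(s)-x+\eps(t-s)p(t)|&\le\eps^2(t-s)\int_s^tN+C\eps\max(-s,0).
\end{split}
\]
Therefore $\Delta(s)=-\eps(t-s)\sum_mp_m(t)B_m(s,x)$, up to an error with $L^q$ norm at most $C\eps^2(1+t-s)^2+C\eps\max(-s,0)$. Insert this into \eqref{diff}, and use
\[
-\partial_{X_k}\mathcal W(x,Y)=F_k-B_k\cdot(Y-Y_x)+\OO(|Y-Y_x|^2).
\]
We get the stated expansion, with $\|1_{\sigma<\vartheta}r^\sigma\|_q\le C\eps^2+C\eps\int_{\sigma/\eps}^\infty s\rho(s)\,ds$. The integral of this bound over $[0,\mathcal T]$ is $\OO(\eps^2)$.
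\end{proof}

\subsection{Proof of Theorem \ref{thm}}\label{sec_proof}
Let $\Phi_\sigma$ be the flow of the Hamiltonian $|p|^2/2+U$, and put $\zeta^\sigma=\Phi_{-\sigma}(Z^\sigma)$. Let $\vartheta$ be the first time $\zeta$ reaches the boundary of the unit ball $\mathcal B$ about $Z^0$, or $\mathcal T+1$ if that is smaller. The force $\eta=F+\partial_XU$ is centered, by Lemma~\ref{fdt}. Let $\mathcal V(\sigma)$ be the pull-back under $\Phi_\sigma$ of the vector field
\[
\big(\eta(\sigma/\eps,X)+\eps Q(\sigma/\eps,X)p\big)\cdot\partial_p .
\]
By Lemma~\ref{force}, $\frac d{d\sigma}f(\zeta^\sigma)=(\mathcal V(\sigma)f)(\zeta^\sigma)+\OO(|r^\sigma||\partial f|)$ for $\sigma<\vartheta$.

{\it Moments.} Let $\chi_1,\dots,\chi_j$ be components of $\eta$ or of $Q+K$, or of their $X$-derivatives up to order five, at deterministic points of a compact set. We claim that
\begin{equation}\label{wick}
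\int_{[0,\mathcal T]^j}\Big|\E\prod_{i=1}^j\chi_i(\sigma_i/\eps)\Big|\,d\sigma\le C\eps^{\lceil j/2\rceil}.
\end{equation}
Each $\chi_i$ is a centered polynomial of degree two in Gaussian processes. These processes are convolutions of $\xi$ with measures dominated by a fixed finite measure with finite first moment. Their covariances are thus bounded by one bounded function $\rho_*$ with $\int(1+|t|)\rho_*\,dt<\infty$. By Wick's formula, the expectation is bounded by a sum over graphs on $\{1,\dots,j\}$ without isolated vertices, with a factor $\rho_*((\sigma_i-\sigma_{i'})/\eps)$ for each edge. Integrating along a spanning tree, a component with $k$ vertices contributes $\OO(\eps^{k-1})$. There are at most $\lfloor j/2\rfloor$ components, which proves \eqref{wick}.

{\it A corrected test function.} Given $f\in C^6(\mathcal B)$ and $\tau\le\mathcal T$, define
\[
v_0=f,\qquad v_{j+1}(\sigma)=\int_\sigma^\tau\mathcal V(\varsigma)v_j(\varsigma)\,d\varsigma,\qquad v=v_0+\dots+v_4 .
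\]
Then $v(\tau)=f$ and $\partial_\sigma v+\mathcal Vv=\mathcal Vv_4$, for each realization. Every coefficient of $\mathcal V$ is a sum of centered terms as in \eqref{wick} and of a deterministic term of size $\eps$. Apply \eqref{wick} to even powers of $v_j$ and of its derivatives up to order two. Sobolev's inequality then gives
\[
\big\|\,\|v_j(\sigma)\|_{C^1(\mathcal B)}\big\|_q\le C\eps^{j/2},\qquad j\le4.
\]
Integration along $\zeta$, H\"older's inequality and Lemma~\ref{force} yield
\begin{equation}\label{pathwise}
\big\|1_{\tau\le\vartheta}\big(f(\zeta^\tau)-v(0,Z^0)\big)\big\|_q\le C\eps^2 .
\end{equation}
The choice $f(z)=z-Z^0$ shows that $\|1_{\tau\le\vartheta}(\zeta^\tau-Z^0)\|_q\le C\eps^{1/2}$. On the event $\vartheta\le\mathcal T$ we have $1\le9\int_0^\vartheta|\zeta-Z^0|^8|\dot\zeta|\,d\sigma$, so this event has probability $\OO(\eps^4)$. With $f=g\circ\Phi_\tau$, estimate \eqref{pathwise} now gives
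\[
\E g(Z^\tau)=\E v(0,Z^0)+\OO(\eps^2).
\]

{\it The expected value.} Put $u_0(z,\sigma)=g(\Phi_{\tau-\sigma}z)$. By \eqref{wick}, $\E v_3$ and $\E v_4$ are $\OO(\eps^2)$, and so are the terms in $\E v_2$ that contain $Q$. By Lemma~\ref{fdt},
\[
\E v_1(0,Z^0)=-\eps\int_0^\tau(Kp\cdot\partial_pu_0)(\Phi_\sigma Z^0,\sigma)\,d\sigma.
\]
The rest of $\E v_2$ has the form $\int_0^\tau\int_\sigma^\tau\mathcal C(\frac{\varsigma-\sigma}\eps;\sigma,\varsigma)\,d\varsigma\,d\sigma$. Here the first argument of $\mathcal C$ is the time lag in the covariance of $\eta$, and the others enter through the two pull-backs. Thus $|\mathcal C|+|\partial_\varsigma\mathcal C|\le C\rho_*(t)$, and the double integral equals
\[
\eps\int_0^\tau\int_0^\infty\mathcal C(t;\sigma,\sigma)\,dt\,d\sigma+\OO(\eps^2).
\]
Since $\eta$ does not depend on $p$, we have $\mathcal C(t;\sigma,\sigma)=\sum_{k,m}\E[\eta_k(t)\eta_m(0)]\,\partial_{p_kp_m}u_0$, evaluated at $(\Phi_\sigma Z^0,\sigma)$. Lemma~\ref{fdt} gives, with $\mathcal L_1=-Kp\cdot\partial_p+T\sum K_{km}\partial_{p_kp_m}$,
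\begin{equation}\label{expansion}
\E g(Z^\tau)=u_0(Z^0,0)+\eps\int_0^\tau(\mathcal L_1u_0)(\Phi_\sigma Z^0,\sigma)\,d\sigma+\OO(\eps^2).
\end{equation}
For the Langevin process, It\^o's formula gives
\[
\E g(Z_L^\tau)=u_0(Z^0,0)+\eps\int_0^\tau\E(\mathcal L_1u_0)(Z_L^\sigma,\sigma)\,d\sigma.
\]
The same formula, applied to the observable $\mathcal L_1u_0(\cdot,\sigma)$, replaces $Z_L^\sigma$ by $\Phi_\sigma Z^0$ with an error $\OO(\eps)$. All functions involved grow at most polynomially. Hence $\E g(Z_L^\tau)$ also has the expansion \eqref{expansion}. \qed

\subsection{Proof of Theorem \ref{thm_el}}
If $\varphi$ solves the one electron Schr\"odinger equation along the path $X$, then $y=G^\top\varphi$ solves
\[
y=G^\top e^{-ith}\varphi(0)+R_\ell*(V(X)y),\qquad R_\ell=-i1_{t>0}G^\top e^{-ith}G.
\]
Let $P$ be the one electron density matrix of $\bar\psi^0$. The force on the nuclei therefore depends on the electrons only through $R_\ell$ and
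\[
\Lambda_\ell(t,s)=G^\top e^{-ith}Pe^{ish}G .
\]
On bounded time intervals it is locally Lipschitz in $(X,R_\ell,\Lambda_\ell)$, in the maximum norm. Both kernels are uniformly bounded and Lipschitz for positive times, and $R_\ell\to R$. By Gronwall's inequality the paths converge in probability, once we show that
\begin{equation}\label{fermi}
\Lambda_\ell(t,s)\to\int_{-\infty}^{E_F}e^{-iE(t-s)}\varrho(E)\,dE\quad\text{in probability}.
\end{equation}

An entry of $\Lambda_\ell$ has the form $\sum_{j,k}\tilde\gamma_j^*\tilde\gamma_kA_{jk}$, where $A$ is a one electron operator whose matrix elements in the basis $e_i$ are bounded by $w_\ell$. Between different Slater determinants we thus have $|A_{jk}|\le w_\ell$. The law of $\tilde\gamma$ is invariant under a sign change of any $\tilde\gamma_j$, $j\ge1$, and $|\tilde\gamma|=1$. Hence the sum over $j\ne k$ has second moment at most $2w_\ell^2$.

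The diagonal sum corresponds to occupation numbers $o_i\in[0,1]$ with
\[
\sum_i|o_i-1_{E_i<E_F}|\,|E_i-E_F|=\sum_j|\tilde\gamma_j|^2\tilde\lambda_j ,
\]
and the right hand side has mean at most $CTJ$. For each $\delta>0$, the diagonal sum therefore differs from its ground state value, in the mean, by at most
\[
\sum_{|E_i-E_F|\le\delta}|G^\top e_i|^2+CTJw_\ell/\delta.
\]
Let $\ell\to\infty$ and then $\delta\to0$. This proves \eqref{fermi}.

The limit path solves $\dot p=-\lambda'-\langle Y,V'Y\rangle$ and $Y=\xi+R*(V(X)Y)$. Now $Y(t)$ belongs to the Hilbert space $L^2((-\infty,E_F);\mathbb C^{n\times n})$, and $\xi(t)=e^{-iEt}\varrho(E)^{1/2}$ is deterministic with constant norm. This is \eqref{volterra} with $a=0$ and with $(R,V)$ replaced by $(R/2,2V)$, and the proof of Lemma~\ref{force} applies without change.

We have $Y_X(t)=e^{-iEt}(I+\mathcal G_XV)\varrho^{1/2}$, and the first identity in \eqref{optical} gives $Y_XY_X^*=\varrho_X$. Hence $F=-\partial_X\lambda_0$. The matrices $\varrho_X$ and $V_k$ are real symmetric, and $\int sR_X(s)e^{iEs}ds=-i\partial_E\mathcal G_X$. Therefore
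\[
\begin{split}
Q_{km}&=2\Re\int_{-\infty}^{E_F}\tr\big(\varrho_XV_k(-i\partial_E\mathcal G_X)V_m\big)dE\\
&=-\pi\int_{-\infty}^{E_F}\partial_E\tr(V_k\varrho_XV_m\varrho_X)\,dE=-K_{km}.
\end{split}
\]
Let $\vartheta$ be the first time that $|Z-Z_L|=1$, or $\mathcal T$ if that is smaller. Lemma~\ref{force} and Gronwall's inequality give $|Z-Z_L|\le C\eps^2$ up to time $\vartheta$. Hence $\vartheta=\mathcal T$. \qed

\subsection{Relaxation of the Langevin Dynamics}
In this and the next two subsections (L1)--(L2) hold. Then $U=\lambda_0$ and $K=\frac12DA_0A_0^\top D^\top$. We realize the noise in \eqref{langevin} as $\sqrt\eps\,\Sigma(X_L)dW$, with $\Sigma=\sqrt TDA_0$, and normalize so that $H_h\ge0$. Let $P_\tau$ be the Langevin semigroup and $\mathcal L$ its generator.

\begin{lemma}\label{mixing}
For bounded continuous $g$, all $z$ and all $\tau\ge0$,
\[
|P_\tau g(z)-\mu(g)|\le C\sup|g|\,(1+|z|)^4(1+\eps\tau)^{-2}.
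\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and let $f=f^\sigma=P_\sigma f^0$ with $f^0\in C_c^\infty$. Differentiation of the stochastic flow shows that the derivatives of $f$ grow at most like $e^{C|z|}$. Since $\mu$ has Gaussian tails, we may integrate by parts. The generator is the antisymmetric Liouville operator minus $\eps T\partial_p^*K\partial_p$, and
\[
[\partial_p,\mathcal L]=\partial_X-\eps K\partial_p,\qquad[\partial_X,\mathcal L]=-\lambda_0''\partial_p-\eps T\partial_p^*K'\partial_p .
\]
With subscripts denoting derivatives, this gives
\[
\begin{split}
\tfrac d{d\sigma}\|f\|^2&\le-c\eps\|f_p\|^2,\\
\tfrac d{d\sigma}\|f_p\|^2&\le-c\eps\|f_{pp}\|^2+2\|f_p\|\|f_X\|,\\
\tfrac d{d\sigma}\|f_X\|^2&\le-c\eps\|f_{Xp}\|^2+C\|f_p\|\|f_X\|+C\eps\|f_p\|^2,\\
\tfrac d{d\sigma}\langle f_p,f_X\rangle&\ge\tfrac12\|f_X\|^2-C\|f_p\|^2-C\eps\|f_{pp}\|(\|f_{Xp}\|+\|f_p\|).
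\end{split}
\]
For a small $\delta$, independent of $\eps$, Young's inequality shows that
\[
\|f\|^2+\eps\big(\delta^3\sigma\|f_p\|^2-\delta^5\sigma^2\langle f_p,f_X\rangle+\delta^6\sigma^3\|f_X\|^2\big)
\]
is non increasing on $[0,1]$. By density we obtain, for all $f^0\in L^2(\mu)$,
\begin{equation}\label{smoothing}
\|f^\sigma\|^2+c\eps\sigma^3\|\nabla f^\sigma\|^2\le\|f^0\|^2,\qquad0<\sigma\le1 .
\end{equation}
The growth condition in (L1) implies a Poincar\'e inequality for $\mu$, see Ref.~\cite{bbcg}. Iterating \eqref{smoothing} with $\sigma=1$ gives
\begin{equation}\label{decay}
\|P_\tau g-\mu(g)\|\le Ce^{-c\eps\tau}\|g\|.
\end{equation}

Let $\Pi=e^{H_h/(2T)}$. Direct calculation gives $\mathcal L\Pi\le C\eps\Pi$. The adjoint of $P_\sigma$ is obtained by reversing $p$, so $\|\Pi f^\sigma\|_{L^1(\mu)}\le Cm$ for $\sigma\le1/\eps$, where $m=\|\Pi f^0\|_{L^1(\mu)}$. Apply Nash's inequality in $\rset^{2d}$ to $f/\Pi$. Since $\Delta H_h$ is bounded, this yields
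\[
\|f\|^{2+2/d}\le C(\|f\|^2+\|\nabla f\|^2)\,\|\Pi f\|_{L^1(\mu)}^{2/d}.
\]
For each $\sigma\le1/\eps$ there is $\varsigma\in[\sigma/2,\sigma]$ with $\|\nabla f^\varsigma\|^2\le C(\eps\sigma)^{-3}\|f^{\sigma/2}\|^2$. This is \eqref{smoothing} if $\sigma\le2$, and otherwise follows by summing \eqref{smoothing} over unit steps. As $\|f^\sigma\|$ is non increasing,
\[
\|f^\sigma\|^{2+2/d}\le C(\eps\sigma)^{-3}\|f^{\sigma/2}\|^2m^{2/d}.
\]
The finite number $S=\sup_{\sigma\le1/\eps}(\eps\sigma)^{3d}\|f^\sigma\|^2$ thus satisfies $S^{1+1/d}\le CSm^{2/d}$. Hence $\|f^{1/\eps}\|\le Cm$. Duality and continuity in $z$ give $|P_{1/\eps}g|\le C\Pi\|g\|$. Together with \eqref{decay} we get
\[
|P_\tau g-\mu(g)|\le C\sup|g|\,\min\big(1,e^{H_h/(2T)-c\eps\tau}\big).
\]
The minimum is at most $C(1+H_h)^2(1+\eps\tau)^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_long}}\label{sec_long}
Fix $\tau$. Either $Z^0$ has law $\mu$ and is independent of the noise, or $Z^0$ is deterministic and $\tau\le M^\nu$. We suppress the dependence of $g$ on $Z^0$. Since the sign of $g$ may depend on $Z^0$, it suffices to estimate $\E[g(Z^\tau)-g(Z_L^\tau)]$. By mollification, $g$ may be assumed smooth with bounded derivatives, as long as the constants depend only on $\sup|g|$ and the Lipschitz constant.

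From here on, $\OO(\delta)$ denotes a process with $L^q$ norm at most $C_q\delta$ for every $q$, uniformly in $\sigma\le\tau$ and with $C_q$ independent of $\tau$. Put $F_L(z)=-\lambda_0'(X)-\eps K(X)p$. We use two lemmas, which are proved in the next subsection.

\begin{lemma}\label{moments}
In both cases $Z=\OO(1)$ and $Z_L=\OO(1)$.
\end{lemma}

\begin{lemma}\label{shadow}
Let $\hat Z=\OO(1)$ be an It\^o process with
\begin{equation}\label{almost}
d\hat X=(\hat p+r_1)d\sigma,\qquad d\hat p=\big(F_L(\hat Z)+r_2\big)d\sigma+\sqrt\eps\,\big(\Sigma(\hat X)+r_3\big)dW,
\end{equation}
where $r_1,r_2=\OO(\eps^2+\eps(1+\sigma/\eps)^{-3})$ and $r_3=\OO(\eps^2)$. Suppose $\hat Z^0=z_1+\eps\chi+\OO(\eps^2)$, where $z_1$ is a function of $Z^0$ and, given $Z^0$, $\chi$ is centered Gaussian with bounded covariance. Let $Z^0$ and $\chi$ be measurable at time zero. Then
\[
\big|\E[g(\hat Z^\tau)-P_\tau g(z_1)]\big|\le C\eps .
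\]
\end{lemma}

{\it A common delay.} Let $A_1=\int t\alpha\,dt$. Since $\kappa$ is even, $0=\int_\rset t\kappa\,dt=A_1A_0^\top-A_0A_1^\top$, so $A_0^{-1}A_1$ is symmetric. Choose $\beta>0$ such that $\mathsf B=\frac12(\beta I-A_0^{-1}A_1)$ is positive definite. Convolve $\alpha$ from the right with
\[
-\delta+2\mathsf B^{-1}e^{-t\mathsf B^{-1}}1_{t>0}.
\]
The Fourier transform of this measure is the unitary matrix $(I-i\omega\mathsf B)(I+i\omega\mathsf B)^{-1}$. Therefore $\kappa$, $A_0$ and the decay in (L2) are preserved, while $A_1$ increases by $2A_0\mathsf B$. We may thus assume $A_1=\beta A_0$.

Let $\alpha_0=\alpha$ and $\alpha_{j+1}(t)=\int_t^\infty\alpha_j$, and set
\[
\xi_j^\sigma=\sqrt{T/\eps}\int_{-\infty}^\sigma\alpha_j\big(\tfrac{\sigma-\varsigma}\eps\big)dW^\varsigma,\qquad j=0,1,2 .
\]
These processes are $\OO(1)$, and $\xi_0$ is a realization of the noise in \eqref{gle}. They satisfy
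\begin{equation}\label{ito}
\eps\,d\xi_1=\sqrt{\eps T}A_0\,dW-\xi_0\,d\sigma,\qquad\eps\,d\xi_2=\beta\sqrt{\eps T}A_0\,dW-\xi_1\,d\sigma .
\end{equation}

{\it Corrected variables.} Put $\kappa_1(t)=\int_t^\infty\kappa$, so that $|\kappa_1|\le C(1+t)^{-3}$. An integration by parts in \eqref{gle} gives $\dot p=F_L(Z)+D\xi_0+r$, where
\[
r^\sigma=\eps D(X^\sigma)\Big(\kappa_1(\sigma/\eps)\dot a^0+\int_0^\sigma\kappa_1\big(\tfrac{\sigma-\varsigma}\eps\big)\ddot a^\varsigma d\varsigma\Big),\qquad a^\varsigma:=a(X^\varsigma).
\]
Lemma~\ref{moments} and \eqref{gle} show that $\dot p$ and $\ddot a$ are $\OO(1)$. Hence $r=\OO(\eps^2+\eps(1+\sigma/\eps)^{-3})$. With $\dot D=p\cdot\partial_XD$, define
\[
\hat X=X+\eps\beta p-\eps^2D(\xi_2-\beta\xi_1),\qquad\hat p=p-\eps\beta\lambda_0'(X)+\eps D\xi_1+\eps^2\dot D\xi_2 .
\]
By \eqref{ito}, the process $\xi_2-\beta\xi_1$ has no martingale part, and
\[
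\begin{split}
d\hat X&=\big(\hat p+\eps\beta(r-\eps Kp)-\eps^2\dot D(2\xi_2-\beta\xi_1)\big)d\sigma,\\
d\hat p&=\big(F_L(Z)-\eps\beta\lambda_0''p+r+\eps^2\ddot D\xi_2\big)d\sigma+\sqrt{\eps T}\,(D+\eps\beta\dot D)A_0\,dW .
\end{split}
\]
Since $\hat X=X+\eps\beta p+\OO(\eps^2)$ and $\hat p=p+\OO(\eps)$, Taylor's formula shows that $\hat Z$ satisfies \eqref{almost}. Its initial value has the required form, with
\[
z_1=Z^0+\eps\beta\big(p^0,-\lambda_0'(X^0)\big),\qquad\chi=\big(0,D(X^0)\xi_1^0\big).
\]
The shifted Langevin process $\sigma\mapsto Z_L^{\sigma+\eps\beta}$ satisfies \eqref{almost} with $r_i=0$. It has the same $z_1$, now with $\chi=(0,\eps^{-1/2}\Sigma(X^0)(W^{\eps\beta}-W^0))$.

By Lemma~\ref{shadow}, both $\E g(\hat Z^\tau)$ and $\E g(Z_L^{\tau+\eps\beta})$ are within $C\eps$ of $\E P_\tau g(z_1)$. Finally, $\hat Z^\tau-Z^\tau$ and $Z_L^{\tau+\eps\beta}-Z_L^\tau$ are $\OO(\eps)$, and $g$ is Lipschitz. \qed

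\subsection{Proofs of the Two Lemmas}

\begin{proof}[Proof of Lemma \ref{shadow}]
Let $Z'$ start at $z_1$, put $e=(e_X,e_p)=Z'-\hat Z$, and let
\[
dX'=p'd\sigma,\qquad dp'=\big(F_L(\hat Z)-e_X-2e_p\big)d\sigma+\sqrt\eps\,\Sigma(X')\,dW .
\]
Then $de=\mathsf Ae\,d\sigma-(r_1,r_2)d\sigma+\sqrt\eps\,(0,\Sigma(X')-\Sigma(\hat X)-r_3)dW$. Here $\mathsf A(e_X,e_p)=(e_p,-e_X-2e_p)$, so $|\exp(\sigma\mathsf A)|\le C\exp(-3\sigma/4)$. Duhamel's formula and the Burkholder--Davis--Gundy inequality give
\[
\|e^\sigma+\eps\exp(\sigma\mathsf A)\chi\|_q\le C\eps^2+C\Big(\eps\int_0^\sigma\exp\big(-\tfrac32(\sigma-\varsigma)\big)\|e^\varsigma\|_q^2\,d\varsigma\Big)^{1/2}.
\]
Only finitely many $q$ are needed, and for small $\eps$ Gronwall's inequality yields
\[
e^\sigma=-\eps\exp(\sigma\mathsf A)\chi+\OO\big(\eps^{3/2}\exp(-\sigma/2)+\eps^2\big).
\]
Thus $Z'$ solves the Langevin equation with the extra force
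\[
v=F_L(\hat Z)-F_L(Z')-e_X-2e_p=(\lambda_0''(X')-I)e_X-2e_p+\OO(\eps^2).
\]
We can write this as
\begin{equation}\label{control}
v^\sigma=\eps\,\Theta(\sigma,X'^\sigma)\chi+\OO\big(\eps^{3/2}\exp(-\sigma/2)+\eps^2\big),
\end{equation}
where $\Theta$ is a deterministic function with $|\Theta|\le C\exp(-\sigma/2)$.

{\it The initial offset averages out.} The process $Z'$ is the Langevin solution driven by $W+\int\theta\,d\sigma$, where $\theta=\eps^{-1/2}\Sigma^\top(2TK)^{-1}v$. For an adapted drift $\theta$, the law of $W+\int\theta$ on $[0,\sigma]$ has relative entropy at most $\frac12\E\int_0^\sigma|\theta|^2$ with respect to Wiener measure \cite[Proposition~1]{lehec}. Apply this conditionally on $(Z^0,\chi)$. The Langevin law started at $z_1$ does not depend on $\chi$. Hence the mutual information of $\chi$ and $Z'^\sigma$, given $Z^0$, is at most $C\eps(1+\sigma)$.

If a probability measure has relative entropy $I$ with respect to a centered Gaussian with covariance at most $c_1$, then its mean has squared norm at most $2c_1I$. This follows by testing the variational formula for the entropy with linear functions. Therefore
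\[
\|\E[\chi\,|\,Z^0,Z'^\sigma]\|_2^2\le C\eps(1+\sigma).
\]
For $\bar v^\sigma=\E[v^\sigma\,|\,Z^0,Z'^\sigma]$, formula \eqref{control} now gives, on every interval $\mathcal I\subset[0,\tau]$ of length at most $1/\eps$,
\begin{equation}\label{vbounds}
\int_{\mathcal I}\|\bar v\|_2^2\,d\sigma\le C\eps^3,\qquad\int_{\mathcal I}\|v\|_4^2\,d\sigma\le C\eps^2 .
\end{equation}

{\it The Kolmogorov solution along $Z'$.} Let $u(z,\sigma)=P_{\tau-\sigma}g(z)-\mu(g)$, evaluated below at $(Z'^\sigma,\sigma)$. Up to local martingales, It\^o's formula gives
\[
du=v\cdot\partial_pu\,d\sigma,\qquad d(u^2)=\big(2u\,v\cdot\partial_pu+2\eps T\,\partial_pu\cdot K\partial_pu\big)d\sigma .
\]
Let $\mathcal I_k$ be the part of $[0,\tau]$ where $k\le\eps(\tau-\sigma)\le k+1$. On $\mathcal I_k$ we have $\|u\|_4\le C(1+k)^{-2}$, by Lemma~\ref{mixing}. Use the second identity, with stopping times, together with Young's inequality and \eqref{vbounds}. This gives
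\[
c\eps\int_{\mathcal I_k}\|\partial_pu\|_2^2\,d\sigma\le\sup_{\mathcal I_k}\|u\|_2^2+\frac C\eps\int_{\mathcal I_k}\|u\|_4^2\|v\|_4^2\,d\sigma\le C(1+k)^{-4}.
\]
The first identity then yields
\[
\big|\E[g(Z'^\tau)-P_\tau g(z_1)]\big|=\Big|\int_0^\tau\E[\bar v\cdot\partial_pu]\,d\sigma\Big|\le C\sum_{k\ge0}\eps^{3/2}\eps^{-1/2}(1+k)^{-2}\le C\eps .
\]
Since $Z'^\tau-\hat Z^\tau=\OO(\eps)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moments}]
For finite $J$, the flow \eqref{system} preserves the Gibbs measure of the whole system, whose nuclear marginal is $\mu$. If $Z^0$ has law $\mu$, then so have $Z^\sigma$ and $Z_L^\sigma$ for all $\sigma$.

Now let $Z^0$ be deterministic. Put $\mathcal H=1+H_h+c_0\eps X\cdot p$, with $c_0$ small. By (L1), $\mathcal H$ is comparable to $1+|z|^2$, and $\mathcal L\mathcal H^q\le\eps(C_q-c\mathcal H^q)$ for $q\ge1$. This proves the claim for $Z_L$.

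Let $\vartheta$ be the first time that $|Z|+|\xi_0|+|\xi_1|+|\xi_2|\ge\eps^{-1/4}$. Consider the explicit remainders for $\hat Z$ in Section~\ref{sec_long}. Apart from the initial layer $\eps\kappa_1\dot a^0$, they are bounded by $\eps^2$ times a polynomial of degree three in the maxima of these quantities up to the present time. Before $\vartheta$ we thus have $|r_1|+|r_2|+|r_3|\le C\eps$ and $|\hat Z-Z|\le1$. Consequently
\[
d\mathcal H^q(\hat Z)\le\eps\big(C_q-c\mathcal H^q(\hat Z)\big)d\sigma+d(\text{martingale}),\qquad\sigma<\vartheta .
\]
Optional stopping gives
\[
\E[\mathcal H^q(\hat Z^\sigma);\,\sigma<\vartheta]\le C_q,\qquad\E\mathcal H^q(\hat Z^{\sigma\wedge\vartheta})\le C_q(1+\sigma).
\]
In fast time the $\xi_j$ are continuous stationary Gaussian processes. The $q$th moment of their maximum over $\sigma\le M^\nu$ is therefore at most $C_qM^{\nu+1/2}$. Since $q$ is arbitrary, Markov's inequality shows that $\mathbb P(\vartheta\le M^\nu)$ is smaller than every power of $\eps$.

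On this event a crude bound suffices. The kernel $\kappa$ is positive semidefinite, so the memory term in \eqref{gle} does non positive total work. Hence $H_h(Z^\sigma)\le H_h(Z^0)+C\int_0^\sigma H_h^{1/2}|\xi_0|$, which gives $\|Z^\sigma\|_q\le C_q(1+\sigma)$. H\"older's inequality completes the proof.
\end{proof}

\subsection{The Rates are Optimal}
Take $d=n=1$, $\lambda_0=X^2/2$, $a=X-X^0$, $V=0$ and $\kappa(t)=e^{-|t|}$. All hypotheses hold, with $\alpha=\sqrt2e^{-t}$ and $K=1$. The positions $X^\tau$ and $X_L^\tau$ are Gaussian. The difference of their means has the Laplace transform
\[
\frac{-\eps^2s\,(X^0-sp^0)}{\big((s^2+1)(1+\eps s)+\eps s\big)(s^2+\eps s+1)} .
\]
There are two poles at $i-\eps/2+\OO(\eps^2)$, two conjugate poles, and one pole near $-1/\eps$ with residue $\OO(\eps^3)$. For $\tau\in\pi/2+2\pi\mathbb N_0$ with $\tau\le2/\eps$, the residue theorem gives
\[
\E X^\tau-\E X_L^\tau=-\tfrac12\eps^2e^{-\eps\tau/2}(\tau X^0-p^0)+\OO(\eps^3\tau).
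\]
For $Z^0$ near $(1,0)$ this is of exact order $M^{-1}$ at $\tau=\pi/2$, and of exact order $M^{-1/2}$ at $\tau\approx M^{1/2}$. The means are the arguments of $\E e^{iX}$ and $\E e^{iX_L}$, and $|\E e^{iX_L}|\ge e^{-T/2}$. One of the observables $\cos X$ and $\sin X$ thus has an error of the same order. The exponents in Theorems~\ref{thm} and~\ref{thm_long} cannot be improved.

\subsection{The Spectral Gap and General Hamiltonians}\label{sec_gap}
Let $H$ be real, fix $X$, and let $\mathcal P$ be the spectral measure of $H-\lambda_0$. Put
\[
\Gamma_{km}(d\omega)=\omega\,\langle\partial_k\Psi_0,\mathcal P(d\omega)\partial_m\Psi_0\rangle .
\]
In Ref.~\cite{sz} the friction is reduced to the limit of
\[
K_M(\tau)=2\int_0^{\tau/\eps}\!\!\int\cos(t\omega)\,\Gamma(d\omega)\,dt=2\int\frac{\sin(\omega\tau/\eps)}\omega\,\Gamma(d\omega).
\]
It is evaluated there as $\pi\Gamma(0+)$, where $\Gamma(\omega)$ is the density of the continuum limit on $\omega>0$. We call this the spectral formula.

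{\it A gap gives zero friction.} Suppose, as in Ref.~\cite{sz}, that the gap exceeds $M^{-1/5}$ and that $(H-\lambda_0)\partial_X\Psi_0$ is bounded. Then $\Gamma$ has total variation $\OO(M^{1/5})$. For $f\in C_c^\infty(0,\infty)$, integrating by parts $j$ times gives
\[
\Big|\int fK_M\,d\tau\Big|\le C_jM^{2/5}M^{-3j/10}.
\]
Thus $K_M\to0$ in the sense of distributions.

{\it The electron model.} The spectral measure of $h+GV(X)G^\top$ on the range of $G$ converges weakly to $\varrho_X\,dE$, since its Fourier transform is given by the resolvent kernel of $R_\ell$. By interlacing, the occupied orbitals are those below $E_F$, except for at most $n$ orbitals of vanishing weight. Summing over particle-hole pairs, we find
\[
\Gamma_{km}(\omega)=\frac1\omega\int_{E_F-\omega}^{E_F}\tr\big(V_k\varrho_X(E+\omega)V_m\varrho_X(E)\big)dE .
\]
Hence $\pi\Gamma(0+)$ is the matrix $K$ in \eqref{coeff_el}.

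{\it The gap condition cannot simply be deleted.} Take the electron model with $d=n=1$, $K(X^0)>0$, distinct $E_i$ and $G^\top e_i\ne0$. For finite $\ell$ the ground state $\Psi_0(X)$ is then simple and smooth; let $\lambda_{0,\ell}$ be its energy. Let $\theta(X)$ be smooth, with $\theta(X^0)=0$ and $\theta'(X^0)\ne0$. Add one dimension to the Hilbert space, and define
\[
H^\sharp=(H\oplus\lambda_{0,\ell})+\delta_\ell\,\varphi\varphi^\top,\qquad\varphi=(-\sin\theta\,\Psi_0,\ \cos\theta),\qquad\delta_\ell>0 .
\]
The ground state of $H^\sharp$ is $(\cos\theta\,\Psi_0,\sin\theta)$, with the same energy. Its measure $\Gamma^\sharp$ equals $\cos^2\theta\,\Gamma$ plus an atom of mass $\delta_\ell(\theta')^2$ at $\omega=\delta_\ell$. If $\delta_\ell\to0$, the spectral formula therefore gives the friction $K\cos^2\theta$.

Now start \eqref{ehrenfest} for $H^\sharp$ in its ground state $(\Psi_0(X^0),0)$. For fixed $\ell$, the solution tends to the one for $H$ as $\delta_\ell\to0$. If $\delta_\ell$ decreases fast enough, the limit path is thus that of Theorem~\ref{thm_el}, with friction $K$. The nuclear energies for the two frictions differ by
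\[
\eps\int_0^\tau Kp^2\sin^2\theta\,d\sigma+\OO(\eps^2),
\]
which is of exact order $M^{-1/2}$ when $p^0\ne0$. For general gapless Hamiltonians, the accuracy $o(M^{-1/2})$ with the spectral formula is therefore false, even at zero temperature.

\end{document}
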